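\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sm}{\setminus}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{claim}[1]{\head{#1}\itshape}{\par\medskip}

\begin{document}

\title{COMPLEXES OF $i$-CONNECTED HYPERGRAPHS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Vassiliev, the complex of connected graphs has homology in one
dimension only. We prove the same for the complex of $i$-connected
$(i+1)$-uniform hypergraphs, for every $i$, and calculate the rank. We also find
the homotopy type of the complex of $2$-connected $t$-uniform hypergraphs for all
$t\ge3$; its Betti numbers were left open by Babson, Bj\"orner, Linusson,
Shareshian and Welker. These results and the Bj\"orner--Welker theorem obey a
common formula for the dimensions. We show that this formula fails in all other
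cases with $t>i$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set $V$ of $n$ points and an integer $t$, $2\le t\le n$. A {\em $t$-graph}
is a collection of $t$-element subsets of $V$, called its edges. The $t$-graphs
are the faces of a simplex $\Delta(n,t)$ with $\binom nt$ vertices, a $t$-graph
with $m$ edges being a face of dimension $m-1$.

A $t$-graph is {\em connected} if $V$ cannot be divided into two nonempty parts so
that each edge lies in one part. It is {\em $i$-connected} if it stays connected
whenever fewer than $i$ points are removed from $V$ and from the edges containing
them. The $t$-graphs which are not $i$-connected form a subcomplex
$M^i(n,t)\subset\Delta(n,t)$.

\head{Definition.} The {\em complex of $i$-connected $t$-graphs} is the quotient
$K^i(n,t)=\Delta(n,t)/M^i(n,t)$.
\medskip

Its homology is always reduced. As a space, it is homotopy equivalent to the
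suspension of $M^i(n,t)$. The main theorem of [V1] (which also follows from [F])
says that $K^1(n,2)$ has homology only in dimension $n-2$, of rank $(n-1)!$. This
is the case $i=1$ of the next two theorems.

\begin{claim}{Theorem 1.}
For all $i\ge1$ and $n\ge i+1$, the complex $M^i(n,i+1)$ is homotopy equivalent to
a wedge of spheres of dimension $n-i-2$. Thus, if $\beta_i(n)$ is the number of
spheres and $G$ is any coefficient group, then $H_j(K^i(n,i+1),G)=0$ for
$j\ne n-i-1$, and
$$H_{n-i-1}(K^i(n,i+1),G)=G^{\beta_i(n)}.$$
\end{claim}

Put $e_m=\sum_{l<m}y^l/l!$ and $p_m=e_m+uy^m/m!$, so that $p_0=u$. Let $u=u(y)$ be
the unique power series with $u(0)=1$ satisfying the algebraic equation
\begin{equation}\label{alg}
\prod_{m=0}^i p_m^{\,(-1)^m\binom im}=1.
\end{equation}

\begin{claim}{Theorem 2.}
The numbers $\beta_i(n)$ are given by
$$\sum_{n>i}\beta_i(n)\frac{y^n}{n!}=
(-1)^i\Big(y-\sum_{m=1}^i\frac{(-y)^{i-m}}{(i-m)!}\,e_m\log p_m\Big).$$
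\end{claim}

For $i=1$ we get $u=1/(1-y)$ and $\beta_1(n)=(n-1)!$. The sequence $\beta_2(n)$
begins with $1,3,21,180,2010$, and $\beta_3(n)$ with $1,4,55,790$.

The problem of higher connectivity came from knot theory, see [V2]. For ordinary
graphs, Babson, Bj\"orner, Linusson, Shareshian and Welker [BBLSW] and Turchin [T]
proved that the homology of $K^2(n,2)$ is $\Z^{(n-2)!}$ in dimension $2n-4$, and
Jonsson [J] calculated that of $K^3(n,2)$. For large $i$ these complexes can have
torsion: $M^{n-2}(n,2)$ is Alexander dual to the matching complex [BBLSW], which
has torsion for $n=7$ [Bo].

For hypergraphs, Bj\"orner and Welker [BW] proved that $K^1(n,t)$ is a wedge of
spheres of dimensions $n-2-q(t-2)$, $1\le q\le n/t$. The complexes $M^2(n,t)$,
$t\ge3$, were studied in [BBLSW], where they were reduced to certain lattices of
graphs and their Euler characteristics were found; the Betti numbers remained
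unknown. The next theorem supplies them. We know of no earlier calculation of the
homology for $t>i\ge3$.

\begin{claim}{Theorem 3.}
Let $n\ge t\ge3$. Then $K^2(n,t)$ is homotopy equivalent to a wedge of spheres. To
each integer $q$ with $1\le q\le(n-1)/(t-1)$ there correspond $b(n,q)>0$ spheres
of dimension $n-3-q(t-3)$, and there are no others. The number $b(n,q)$ is
$(n-2)!$ times the coefficient of $z^{n-1}\xi^q$ in
\begin{equation}\label{betti}
\left(1+\frac{\xi\,e^z z^{t-1}/(t-1)!}
{1-\xi\sum_{m\ge t-1}\binom{m-1}{t-2}z^m/m!}\right)^{n-1}.
\end{equation}
\end{claim}

In Theorems 1 and 3, and in [BW], all the homology lies in the dimensions
\begin{equation}\label{dims}
n-i-1-q(t-i-1),\qquad 1\le q\le\frac{n-i+1}{t-i+1}.
\end{equation}
One might expect this for all $t>i$. In fact the three results exhaust the cases
where it is true.

\begin{claim}{Theorem 4.}
Let $t>i\ge1$. The homology of $K^i(n,t)$ lies in the dimensions \eqref{dims} for
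all $n\ge t$ if and only if $i\le2$ or $t=i+1$. Namely, if $i\ge3$, $t\ge i+2$,
$r=\binom{i+1}2$ and $n=i+1+r(t-i+1)$, then $H_{2r-1}(K^i(n,t),\Z)$ has a direct
summand $\Z$, whereas all the numbers \eqref{dims} are at least $2r$.
\end{claim}

For $i\ge3$, $t\ge i+2$ we calculate the Euler characteristic (Lemma 4), but we do
not know whether $K^i(n,t)$ is a wedge of spheres. The range $t\le i$ is not
treated here.

The proofs use a complex of trees. A {\em separation} is an unordered pair
$\{A,B\}$ of proper subsets of $V$ with $A\cup B=V$ and $|A\cap B|<i$. It {\em
splits} a set contained neither in $A$ nor in $B$. Thus a $t$-graph fails to be
$i$-connected exactly when some separation splits none of its edges. Two
separations are {\em nested} if they can be written as $\{A,B\}$, $\{C,D\}$ with
$A\subset C$, $B\supset D$ (inclusions need not be strict); otherwise they {\em
cross}.

\head{Definition.} The {\em complex of nested separations} $N$ has as its faces
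the families of pairwise nested separations. Such a family is {\em complete} if
every $t$-element set is split by one of its members. The non-complete families
form a subcomplex $\Omega\subset N$.

\begin{claim}{Theorem 5.}
If $t>i$, then $N$ is contractible and $\Omega$ is homotopy equivalent to
$M^i(n,t)$.
\end{claim}

This theorem plays the part that the complex of complete partitions plays in [V1].
For $i=1$ the complex $N$ is a cone over the space of trees of [RW].

\section{Complex of nested separations. Proof of Theorem 5}

From now on $t>i$ and $k=i-1$. We use two standard facts, see [B, Section 10]. By
the {\em nerve theorem}, a complex covered by subcomplexes with all nonempty
intersections contractible is homotopy equivalent to the nerve of the cover, and to
the poset of these intersections. By {\em Quillen's lemma}, a monotone map of
posets is a homotopy equivalence if the preimages of all principal ideals (or of
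all principal filters) are contractible.

\head{2.1. Trees.} An oriented separation $s=(A,B)$ is determined by its {\em side}
$A_s=A$ and its {\em interior} $X_s=A\sm B$. Its {\em separator} is $S_s=A\cap B$,
and its {\em order} is $|S_s|$. We write $s\le s'$ if $A_s\subset A_{s'}$ and
$X_s\subset X_{s'}$. We say that $s,s'$ are {\em apart} if
$A_s\cap X_{s'}=A_{s'}\cap X_s=\emptyset$, and {\em compatible} if they are
comparable or apart. Compatible separations are nested.

Order $V$ linearly, and call $(A,B)$ {\em standard} if the least point outside its
separator lies in $B$. Nested standard separations $(A,B)$, $(A',B')$ are
compatible. Indeed, otherwise $B\subset A'$ and $B'\subset A$. Then
$B\sm A\subset A'\sm B'$ and $B'\sm A'\subset A\sm B$, so each of the two least
points is less than the other.

Let the members of a nested family $\sigma$ be oriented compatibly. The members
above a given one form a chain. Adding a root above all of them, we get a tree, in
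which $s$ names both a node and the edge going up from it. To the nodes we assign
the {\em bags}
$$W_s=A_s\sm\bigcup_{c\in\sigma,\ c<s}X_c,\qquad
W_{\rm root}=V\sm\bigcup_{c\in\sigma}X_c.$$
This is the usual tree-decomposition defined by $\sigma$, see [RS], [CDHS]. We
recall its properties. The nodes whose bags contain a given point form a nonempty
subtree, and each separation consists of the unions of the bags on the two sides
of its edge. Conversely, any tree of bags with the subtree property, whose edges
give distinct separations, is the tree of a nested family. A change of compatible
orientation only moves the root, and any node can be the root. Erasing a separation
contracts its edge and unites two bags. Finally, a set is split by no member of
$\sigma$ if and only if it lies in a bag. So $\sigma$ is complete if and only if all
its bags have fewer than $t$ points.

\head{2.2. Contractibility.} For a collection $H$ of subsets of $V$, let
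$N(H)\subset N$ be the subcomplex spanned by the {\em separations of $H$}, i.e.\
by those which split no member of $H$.

\begin{claim}{Lemma 1.}
If all members of $H$ have more than $k$ points and $N(H)$ is nonempty, then $N(H)$
is contractible.
\end{claim}

The proof combines the standard uncrossing of separations [RS], [CDHS] with a
deformation onto the star of a vertex, like that used for arc complexes in [H].

\head{Proof.} Choose a separation $(C,D)$ of $H$ with $|C|$ minimal. If $|C|\ge2$,
then the members of $H$ cover $V$. In this case, for any separation $(A,B)$ of $H$,
the pair $(A^\circ,B)$ is also one, where $A^\circ$ is the union of the members of
$H$ contained in $A$. In particular $C^\circ=C$.

Call a separation $(A,B)$ of $H$ {\em movable} if it crosses $\{C,D\}$ and either
$C\subset B$ or $C\not\subset A$. Every separation crossing $\{C,D\}$ has a movable
orientation. We claim that for movable $(A,B)$ the pair
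$$(A',B')=(A\cap D,\ B\cup C)$$
is a separation of $H$. Clearly $A'\cup B'=V$, $A'\ne V$, and the pair splits no
member of $H$. It remains to check that $|A'\cap B'|\le k$ and $B'\neq V$. This is
obvious if $C\subset B$.

Otherwise $C$ lies neither in $A$ nor in $B$, so $|C|\ge2$. Since $C=C^\circ$, some
member $U$ of $H$ lies in $C$ but not in $A$, and then $U\subset B\cap C$. Put
$S=(B\cap C)\cap(A\cup D)$. If $|S|\le k$, then $U\not\subset A\cup D$, so
$(B\cap C,A\cup D)$ is a separation of $H$ whose side is smaller than $C$. Hence
$|S|>k$. The identity
$$|A'\cap B'|+|S|=|A\cap B|+|C\cap D|$$
now gives $|A'\cap B'|<k$. If $B'=V$, then $|A\cap D|<k$, so every member of $H$
contained in $A$ lies in $C$. Then $A^\circ\subset A\cap C\subsetneq C$, which again
contradicts minimality. The claim is proved.

We now delete the vertices of $N(H)$ crossing $\{C,D\}$ one by one. At each step
take an oriented separation $s=(A,B)$ that is minimal among the remaining movable
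ones, and put $s'=(A',B')$. Since $s'\le(D,C)$, the vertex $s'$ is never deleted.
Also $s'<s$. Let $c$ be another remaining vertex nested with $s$. If some
orientation of $c$ is above $s$, then $c$ is nested with $s'$. Otherwise we can
orient $c$ so that $c<s$. If $c$ crossed $\{C,D\}$, it would be movable, contrary
to the choice of $s$. Also $c$ is not above $(C,D)$ or $(D,C)$, since $s$ is not.
So either $c\le(D,C)$, and then $c\le s'$, or $c\le(C,D)\le(B',A')$.

Thus the link of $s$ in the remaining complex is a cone with apex $s'$, and
deleting $s$ preserves the homotopy type. At the end only the star of $\{C,D\}$ is
left. \qed

\head{2.3. Blocks.} The {\em blocks} of an arbitrary set $\sigma$ of separations
are the maximal sets of at least $t$ points split by no member of $\sigma$. Let
$F(\sigma)$ be the collection of blocks. For nested $\sigma$ these are the bags with
at least $t$ points. Let $\hat P$ be the set of all nonempty collections
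$F(\sigma)$, with $F\le F'$ if each block of $F$ lies in a block of $F'$. Its
greatest element is $\hat1=F(\emptyset)=\{V\}$. Put $P=\hat P\sm\{\hat1\}$. For
$i=2$ this is the proper part of the lattice $\Sigma_{n,t}$ of [BBLSW].

\begin{claim}{Lemma 2.}
Any $m\ge1$ distinct blocks $U_1,\dots,U_m$ of $F\in\hat P$ satisfy
\begin{equation}\label{forest}
|U_1\cup\dots\cup U_m|-k\ \ge\ \sum_j(|U_j|-k).
\end{equation}
The function $\rho(F)=\sum_{U\in F}(|U|-i)$ is strictly increasing on $\hat P$.
\end{claim}

\noindent{\bf Proof.} Let $F=F(\sigma)$ and $m\ge2$. By maximality, some member of
$\sigma$ splits $U_1\cup U_2$. It divides our blocks into two nonempty groups whose
unions have at most $k$ common points, and \eqref{forest} follows by induction.

Now let $F\le F'$, and let $U'\in F'$ contain exactly $m$ blocks $U_j$ of $F$. If
$m\ge1$, then $|U'|-i\ge\sum(|U_j|-i)+m-1$ by \eqref{forest}; if $m=0$, then
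$|U'|-i\ge1$. So $U'$ contributes to $\rho$ strictly more than the blocks inside it,
unless $U'\in F$. \qed
\medskip

By \eqref{forest}, two blocks have fewer than $t$ common points. Hence a relation
$F\le F'$ defines a map $F\to F'$.

\head{Proof of Theorem 5.} The complex $N=N(\emptyset)$ is contractible by Lemma 1.
The complex $M^i(n,t)$ is a union of simplices, one for each separation, spanned by
the $t$-element sets which it does not split. A set of at least $t$ points is
unsplit if and only if all its $t$-element subsets are. So the poset of nonempty
intersections of these simplices is $P$, and $M^i(n,t)\simeq P$. Next,
$\sigma\mapsto F(\sigma)$ is an order-reversing map from the poset of faces of
$\Omega$ to $P$. The preimage of $P_{\ge F}$ is $N(F)$, which is contractible by
Lemma 1. By Quillen's lemma $\Omega\simeq P$. \qed

\section{The case $t=i+1$. Proof of Theorem 1}

On $P$ the function $\rho$ takes values from $1$ to $n-i-1$. Hence
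$\dim P\le n-i-2$. Since $M^i(n,i+1)\simeq P\simeq\Omega$ and $N$ is contractible,
the following lemma shows that $P$ is $(n-i-3)$-connected, and so proves Theorem 1.

\begin{claim}{Lemma 3.}
If $t=i+1$, then, up to homotopy, $N$ is obtained from $\Omega$ by attaching cells
of dimensions at least $n-i-1$.
\end{claim}

\noindent{\bf Proof.} We give all separations the standard orientation. The members
of a nested family $\sigma$ having a common side form a chain; call the greatest of
them {\em leading}. Let $\tau$ be the family of all leading members. For $s\in\tau$
let $W_s$ be its bag in $\tau$, and put
$$D_s=A_s\sm W_s=\bigcup_{c\in\tau,\ c<s}X_c,\qquad h_s=|X_s\sm D_s|.$$
Let $L_s$ be the order complex of the poset of nonempty sets $X$ such that
$$D_s\subset X\subsetneq X_s,\qquad |A_s\sm X|\le k.$$
We identify $X$ with the separation having side $A_s$ and interior $X$. It is
standard, since its separator is obtained from $S_s$ by adding points of $X_s$.

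The nested families with leading part $\tau$ are exactly the unions of $\tau$ with
faces of the join $L=\mathop{*}_{s\in\tau}L_s$. Indeed, let $s'\in\sigma$ be a
non-leading member with side $A_s$, and let $c<s$ belong to $\tau$. Then
$A_c\subsetneq A_s$, so $c$ is neither above $s'$ nor apart from it. Hence $c<s'$.
Thus $X_{s'}\supset D_s$ and $s'\in L_s$. Conversely, if two members of $\tau$ are
comparable or apart, then the same relation holds between any separations taken
from their complexes $L_s$ or equal to them.

Each bag of $\tau$ is also a bag of $\sigma$: the bag $W_s$ belongs to the least
member with side $A_s$, and the root bags coincide. All other bags of $\sigma$ lie
in these. So $\sigma$ is complete if and only if $\tau$ is.

Erasing a leading member of $\sigma$ decreases $\sum_{s\in\tau}|X_s|$. Let us add
the complete families $\tau$ with distinct sides to $\Omega$ in increasing order of
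this sum. At each step we attach the join $\tau*L$ along $\partial\tau*L$.

Since $\tau$ is complete, $|A_s\sm D_s|\le i=k+1$. Therefore every set $X$ strictly
between $D_s$ and $X_s$ is a vertex of $L_s$. If $D_s$ is a vertex too, then $L_s$
is a cone. Otherwise $L_s$ is the subdivided boundary of a simplex, a sphere of
dimension $\max(h_s,1)-2$ (empty if $h_s\le1$).

If some $L_s$ is a cone, our step does not change the homotopy type. If not, we
attach a cell of dimension $\sum_s\max(h_s,1)-1$. The sets $X_s\sm D_s$ and the root
bag form a partition of $V$, so $\sum h_s\ge n-i$. \qed

\section{Counting the trees. Proof of Theorem 2}

Let $w_0,w_1,\dots$ be weights in a commutative $\mathbb Q$-algebra, with $w_b=1$
for $b\le k$. Put
$$\chi_n=\sum_\sigma(-1)^{|\sigma|}\prod_W w_{|W|},$$
where $\sigma$ runs over all nested families on $n$ points, including the empty one,
and $W$ runs over the bags of $\sigma$. If $w_b=1$ for $b<t$ and $w_b=0$ for
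$b\ge t$, then by Theorem 5 the number $-\chi_n$ is the Euler characteristic of
$K^i(n,t)$.

\begin{claim}{Lemma 4.}
Let $f_0,\dots,f_k$ be the power series in $x$ without constant terms defined by
\begin{equation}\label{system}
\sum_{b\ge j}w_b\frac{x^{b-j}}{(b-j)!}E_b=1\quad(0\le j\le k),\qquad
E_b=\exp\sum_{l=0}^k\binom bl f_l.
\end{equation}
Then $\ \sum_{n\ge0}\chi_nx^n/n!=1-\sum_{j=0}^kf_jx^j/j!$.
\end{claim}

The proof uses the dissymmetry principle for trees, see [BLL]. A related count, for
chordal graphs, is made in [CDNR].

\head{Proof.} The equations determine the coefficients of the $f_j$ recursively. By
a {\em branch} we mean an edge $s$ of a rooted tree of bags together with everything
below it. Its weight is the product of $-1$ for each edge and $w_{|W|}$ for each
bag. Let $g_j$ be the exponential generating function of the branches with a fixed
separator $S_s$ of $j$ points, where $x$ counts the points of $X_s$.

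A branch consists of a top bag of some size $b\ge j$ containing $S_s$, and a set of
smaller branches attached along subsets of this bag of size at most $k$. Just two
cases must be excluded, both with top bag $S_s$. If nothing is attached, then $X_s$
is empty. If one branch is attached, along all of $S_s$, then the separation $s$ is
repeated. With $E_b$ formed from the $g_l$, this gives
$$g_j=-\Big(\sum_{b\ge j}w_b\frac{x^{b-j}}{(b-j)!}E_b-1-g_j\Big).$$
Hence $g_j=f_j$.

Now attach a set of branches to a root bag. The generating function of these objects
is $\sum_b w_bx^bE_b/b!=1$. We discard the objects with a single branch attached
along the whole root bag, since there an edge has side $V$. They contribute
$\sum f_jx^j/j!$. In the remaining objects all edges define separations. These are
distinct unless the root has exactly two branches, both attached along the whole
root bag. Such an object is the tree of a nested family rooted at the midpoint of
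an edge, and it is counted with the opposite sign. Every other object is the tree
of a nested family rooted at a node. A tree has one more node than edges, so each
family is counted once. \qed

\head{Proof of Theorem 2.} Take $w_b=1$ for $b\le i$ and $w_b=0$ for $b>i$, and put
$y=-x$. We have $\chi_0=\chi_1=1$. For $2\le n\le i$ all families have weight $\pm1$,
and $\chi_n=0$ by Lemma 1. For $n>i$, Theorem 1 gives
$\chi_n=(-1)^{n-i}\beta_i(n)$. By Lemma 4,
$$(-1)^i\sum_{n>i}\beta_i(n)\frac{y^n}{n!}=y-\sum_{j<i}f_j\frac{(-y)^j}{j!}.$$
Put $u=E_i$. Solving \eqref{system} for $j=i-1,\dots,0$, we find $E_{i-m}=p_m$. Since
$\log E_b$ is a polynomial in $b$ of degree less than $i$, its $i$-th difference
vanishes; this is \eqref{alg}. Finally, $f_j=\sum_b(-1)^{j-b}\binom jb\log E_b$.
Substituting this and collecting the terms with $b=i-m$, we obtain the theorem. \qed

\section{Two-connected hypergraphs. Proof of Theorem 3}

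In this section $i=2$ and $t\ge3$, so that all separations have order $0$ or $1$. For
$q\ge1$ put
$$m_q=n-2-q(t-2),\qquad d_q=m_q+q-1=n-3-q(t-3).$$

\head{5.1. Filtration by the number of blocks.} A {\em labeling} of $F\in\hat P$ is an
injection $\lambda:\{1,\dots,q\}\to F$. Let $\mathcal C^q$ be the chain complex freely
generated in degree $m$ by the chains $F_0<\dots<F_m=\hat1$ with a labeling of $F_0$.
The boundary is the alternating sum of the omissions of $F_0,\dots,F_{m-1}$. When
$F_0$ is omitted, $\lambda$ is composed with the map $F_0\to F_1$, and the term is
zero if the result is not injective. Since $\rho(F_0)\ge q(t-2)$ and
$\rho(\hat1)=n-2$, Lemma 2 shows that $\mathcal C^q$ vanishes in degrees above $m_q$.
By \eqref{forest}, it vanishes altogether if $q(t-1)>n-1$.

\begin{claim}{Lemma 5.}
The homology of $\mathcal C^q$ is trivial in degrees below $m_q$.
\end{claim}

This is proved in 5.2 and 5.3. We first deduce from it the homotopy type.

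Let $\Delta(F)$ be the simplex whose vertices are the blocks of $F$. Let $\hat\Gamma$
and $\Gamma$ be the homotopy colimits of these simplices over $\hat P$ and $P$. Then
$\hat\Gamma$ is contractible and $\Gamma\simeq P$, so
$Y=\hat\Gamma/\Gamma\simeq K^2(n,t)$. The cells of $Y$, apart from the base point, are
the products of a chain $F_0<\dots<F_m=\hat1$ and a face of $\Delta(F_0)$. Let $Y_q$ be
the subcomplex formed by the cells in which this face has at most $q$ vertices. It is
the analogous quotient for the $(q-1)$-skeleta of the simplices. As $\Delta(\hat1)$ is
a point, $Y_q$ is homotopy equivalent to a suspension.

The symmetric group $S_q$ permutes the generators of $\mathcal C^q$ freely. The
cellular complex of $(Y_q,Y_{q-1})$ is $\mathcal C^q\otimes_{S_q}{\rm sign}$, shifted
up by $q-1$. A bounded complex of free modules which is exact below some degree remains
so after tensoring. Hence $H_*(Y_q,Y_{q-1})$ is concentrated in the top dimension $d_q$,
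and is free. Denote its rank by $b(n,q)$.

For the $q$ that occur we have $d_1\ge d_2\ge\cdots$, $d_1=n-t$ and $d_q\ge2q-2$. If
$n\le t+1$, only $q=1$ occurs, and $Y$ is $S^0$ or a connected graph. Otherwise all
$d_q\ge2$. Suppose that $Y_{q-1}$ is a wedge of spheres of dimensions at least $d_q$.
By the exact sequence of the pair, $Y_q$ has no homology below $d_q$, its homology above
$d_q$ is that of $Y_{q-1}$, and
$H_{d_q}(Y_q)\cong H_{d_q}(Y_{q-1})\oplus\Z^{b(n,q)}$. Being a suspension, $Y_q$ is
then $(d_q-1)$-connected. By the Hurewicz and Whitehead theorems, it is homotopy
equivalent to the wedge of $Y_{q-1}$ and $b(n,q)$ spheres of dimension $d_q$. By
induction, $Y$ is a wedge of the required form.

\head{5.2. Labeled trees.} Let $\mathcal T^q$ be the chain complex generated in degree
$|\sigma|$ by the nested families $\sigma$, possibly empty, with a labeling of
$F(\sigma)$. Its boundary is the simplicial one, a term being zero if two labeled bags
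are united.

The complexes $\mathcal T^q$ and $\mathcal C^q$ have the same homology. To see this,
form the double complex generated by the triples consisting of a nested family $\sigma$,
a chain $F_0<\dots<F_m\le F(\sigma)$, and a labeling of $F_0$. For fixed $\sigma$ the
chains lie in a poset with the greatest element $F(\sigma)$. So their homology lies in
degree $0$ and is freely generated by the labelings of $F(\sigma)$; this leaves
$\mathcal T^q$. For a fixed chain, the families $\sigma$ form the augmented chain complex
of $N(F_m)$. It is acyclic by Lemma 1 if $F_m\ne\hat1$, and is $\Z$ if $F_m=\hat1$; this
leaves $\mathcal C^q$.

In a generator of $\mathcal T^q$, take the bag $\lambda(1)$ as the root. For $j\ge2$ let
$s_j$ be the oriented separation whose bag is $\lambda(j)$. Erasing $s_j$ gives zero or
replaces $s_j$ by a greater separation. Erasing any other separation keeps all the
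$s_j$. Filter $\mathcal T^q$ by the number $\sum_j(|A_{s_j}|+|X_{s_j}|)$. The associated
graded complex is a direct sum over the sequences $s_2,\dots,s_q$.

Fix such a sequence. Let $W_1,\dots,W_q$ be the bags of the family $\{s_2,\dots,s_q\}$,
with $W_1$ at the root. Consider an oriented separation $c$, different from all $s_l$ and
compatible with them. We say that $c$ {\em belongs to} $j$ if $s_j$ is the least of the
$s_l$ above $c$, and to $1$ if there is none. Separations belonging to different indices
are automatically compatible. Let $L_j$ be the simplicial complex of compatible sets of
separations belonging to $j$ whose interiors leave at least $t$ points of $W_j$
uncovered. We grade augmented chain complexes by the number of vertices of a face. Then
our direct summand is the tensor product of the augmented chain complexes of
$L_1,\dots,L_q$, shifted up by $q-1$.

The {\em legs} of $j$ are the $s_l$ immediately below the node $W_j$. Let $a_j$ of them
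have order $0$. Then $\sum|W_j|=n+q-1-\sum a_j$.

\begin{claim}{Lemma 6.}
The augmented chain complex of $L_j$ has no homology in degrees below $|W_j|-t+a_j$.
\end{claim}

Lemma 5 follows by the K\"unneth formula, because
$$q-1+\sum_j(|W_j|-t+a_j)=n+2(q-1)-qt=m_q.$$

\head{5.3. Proof of Lemma 6.} Write $L,W,a$ for $L_j,W_j,a_j$. Let $S$ and $X$ be the
separator and the interior of $s_j$; for $j=1$ put $S=\emptyset$, $X=V$. Let $\mathcal R$
be the poset of sets $R$ with $S\subset R\subset W$ and $|R|\ge t$. Let $L(R)\subset L$ be
the subcomplex spanned by the separations whose interiors miss $R$.

\begin{claim}{Sublemma 1.}
If $R\ne W$, then $L(R)$ is acyclic.
\end{claim}

Filter its augmented chain complex by the number of separations of order $1$. It suffices
to fix a compatible set $\tau$ of such vertices, and to show that the vertices of order $0$
compatible with $\tau$ span a cone. These vertices are the pairs $(Z,V\sm Z)$ where
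$Z\subset X\sm R$ is nonempty, is not contained in the interior of a leg, and satisfies
\begin{equation}\label{three}
Z\subset X_d\quad\mbox{or}\quad A_d\subset Z\quad\mbox{or}\quad Z\cap A_d=\emptyset
\end{equation}
for each $d$ which is a leg or a member of $\tau$. Call such sets $Z$ admissible. The union
of two intersecting admissible sets is admissible.

Take a point $v\in W\sm R$. Let $Z_0$ be the union of $\{v\}$ and the interiors of all legs
and members of $\tau$ with separator $\{v\}$. This set is admissible. Indeed, if
$v\in X_d$, then all these separations are below $d$, and $Z_0\subset X_d$. If
$S_d=\{v\}$, then $A_d\subset Z_0$. If $v\notin A_d$, then $d$ is below one of these
separations or apart from all of them, and \eqref{three} holds again.

Hence there is a greatest admissible set containing $v$. Every admissible set lies in it or
is disjoint from it, so it is the apex of a cone. \qed

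\begin{claim}{Sublemma 2.}
The augmented chain complex of $L(W)$ has no homology in degrees below $a$.
\end{claim}

We may assume $a\ge1$. The interior of a vertex of $L(W)$ is the union of the interiors of a
nonempty set $J$ of legs. Thus the vertices are the pairs $(J,S')$, where $S'\subset W$ has
at most one point and contains the separators of all legs in $J$; the pairs $(\{l\},S_l)$,
which are the legs themselves, are excluded. Two pairs are compatible if their sets $J$ are
disjoint, or if one pair is contained in the other componentwise.

Let $\Pi$ be the poset of nonempty sets of vertices with disjoint $J$'s, where $\pi\le\pi'$
if each member of $\pi$ is below a member of $\pi'$ or equal to it. Send each face of $L(W)$
to the set of its maximal members. The preimage of $\Pi_{\le\pi}$ is a cone with any member of
$\pi$ as the apex. So $L(W)\simeq\Pi$.

In $\Pi$ every nonempty set with an upper bound has a least one. By the nerve theorem, $\Pi$
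is therefore equivalent to the complex of those sets of minimal elements which have an upper
bound. The minimal elements are the pairs $(\{l\},\{w\})$ with $S_l=\emptyset$, $w\in W$, and
the pairs $(\{l,l'\},S_l)$ with $S_l=S_{l'}$. If two legs have the same nonempty separator,
the corresponding pair is a cone point of this complex.

Otherwise, identify $W$ with a set of real numbers, and consider $\R^a$ with coordinates $x_l$
indexed by the legs of order $0$. The minimal elements correspond to the hyperplanes $x_l=w$
and $x_l=x_{l'}$. A set of them has an upper bound exactly when the hyperplanes meet. So $\Pi$
is homotopy equivalent to the union of these hyperplanes. No region of this arrangement
contains a line, so each closed unbounded region deformation retracts onto its boundary. Hence
the union becomes contractible when we attach the bounded regions, which are $a$-cells. Thus
it is $(a-2)$-connected. \qed
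\medskip

To finish the proof of Lemma 6, form the double complex generated by the chains
$R_0\subsetneq\dots\subsetneq R_m$ in $\mathcal R$ together with a face of $L(R_m)$, possibly
empty. For a fixed face of $L$, the possible sets $R$ have a greatest element, namely the
uncovered part of $W$. So the double complex calculates the homology of the augmented chain
complex of $L$.

By Sublemma 1, the part with $R_m\ne W$ is acyclic. The quotient by it is the tensor product
of the augmented chain complex of $L(W)$ and the chain complex of the pair
$(\mathcal R,\mathcal R\sm\{W\})$. Passing to complements in $W$, we identify
$\mathcal R\sm\{W\}$ with the poset of faces of the $(|W|-t-1)$-skeleton of the simplex on
$W\sm S$. So this pair has no homology below degree $|W|-t$. Together with Sublemma 2, this
proves Lemma 6. \qed

\head{5.4. The number of spheres.} The Euler characteristic of $\mathcal C^q$, and so of
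$\mathcal T^q$, is $(-1)^{m_q}q!\,b(n,q)$. Apply Lemma 4 with $w_b=1$ for $b<t$ and
$w_b=1-\xi$ for $b\ge t$. Then $\chi_n=\sum_\sigma(-1)^{|\sigma|}(1-\xi)^{|F(\sigma)|}$, and
the coefficient of $\xi^q$ in $\chi_n$ is $(-1)^{m_q+q}b(n,q)$.

Put $p(z)=\sum w_bz^b/b!$ and $z=xe^{f_1}$. The system \eqref{system} becomes
$e^{f_0}p(z)=e^{f_0+f_1}p'(z)=1$. Hence $z=x\phi(z)$ with $\phi=p/p'$, and
$$\sum\chi_nx^n/n!=1+\log p(z)-x\log(z/x).$$
The derivative of the right-hand side in $x$ is $1-\log\phi(z)$. By Lagrange inversion,
$\chi_n$ is $-(n-2)!$ times the coefficient of $z^{n-1}$ in $\phi^{n-1}$. Finally,
$$\phi=1+\frac{\xi\,e^{-z}z^{t-1}/(t-1)!}{1-\xi\,e^{-z}\sum_{b\ge t-1}z^b/b!},$$
$$e^{-z}\sum_{b\ge t-1}\frac{z^b}{b!}=
\sum_{m\ge t-1}(-1)^{m-t+1}\binom{m-1}{t-2}\frac{z^m}{m!}.$$
The substitution $z\to-z$, $\xi\to(-1)^{t-1}\xi$ removes all signs and turns $\phi^{n-1}$ into
\eqref{betti}. The coefficient of $z^{n-1}\xi^q$ there is positive when $q\ge1$ and
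$q(t-1)\le n-1$. This completes the proof of Theorem 3. \qed

\section{The remaining values of $i$ and $t$. Proof of Theorem 4}

The cases $t=i+1$, $i=2$ and $i=1$ are covered by Theorem 1, Theorem 3 and [BW]. So let
$i\ge3$, $t\ge i+2$, and let $r,n$ be as in Theorem 4. The greatest $q$ in \eqref{dims} is then
$r$, and it gives the least dimension, $2r$.

Take a set $W$ of $i+1=k+2$ points. For each of its $r$ subsets $S$ of $k$ points, take a set
$X_S$ of $t-k$ new points. In total we have $n$ points. Let $F$ be the $t$-graph with the edges
$U_S=S\cup X_S$.

The only separations of $F$ are the $r$ separations $s_S=(U_S,V\sm X_S)$. Indeed, since
$k\ge2$, any two points of $W$ lie in a common edge. So any separation of $F$ can be written as
$(A,B)$ with $W\subset B$. Its interior meets some $X_S$. Then $U_S\subset A$, and so
$A\cap B=S$. This holds for every $X_S$ met by the interior, so there is only one such $S$, and
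the interior is $X_S$.

In each $U_S$ replace one point of $X_S$ by a point of $W\sm S$, and denote the result by $U'_S$.
This set is split by $s_S$ and by no other separation of $F$. Let $F'$ consist of all the $U'_S$.
Then $F\cup F'$ is $i$-connected. It ceases to be so if we erase $U'_S$, because of $s_S$, or if
we erase $U_S$, because a point becomes isolated. Hence $F\cup F'$ is a cycle of dimension $2r-1$
in $K^i(n,t)$.

Factor $K^i(n,t)$ by the subcomplex spanned by the $t$-graphs not containing $F$. Up to a shift by
$r$, we get the chain complex of the pair $(\Delta',\bigcup_S\Delta_S)$. Here $\Delta'$ is the
simplex spanned by the $t$-element sets not belonging to $F$, and $\Delta_S$ is its face spanned
by those not split by $s_S$.

A set split by none of the $s_S$ lies in $W$ or in some $U_S$. Since $|W|<t$, the faces $\Delta_S$
have no common vertex. On the other hand, they cut out on the simplex $F'$ exactly its $r$ facets.
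Thus the two covers have the same nerve, and all their nonempty intersections are simplices. So
the inclusion $\partial F'\subset\bigcup\Delta_S$ is a homotopy equivalence. Therefore the homology
of our pair is $\Z$, and it is generated by $F'$, which is the image of the cycle $F\cup F'$. Hence
$H_{2r-1}(K^i(n,t),\Z)$ maps onto $\Z$. \qed

\bigskip
\centerline{\bf References}
\medskip

[BBLSW] E.~Babson, A.~Bj\"orner, S.~Linusson, J.~Shareshian, V.~Welker, {\it Complexes of not
$i$-connected graphs}, Topology, {\bf 38}(1999), 271--299; arXiv:math/9705219. \smallskip

[BLL] F.~Bergeron, G.~Labelle, P.~Leroux, {\it Combinatorial Species and Tree-like Structures},
Cambridge Univ. Press, 1998. \smallskip

[B] A.~Bj\"orner, {\it Topological methods}. In: Handbook of Combinatorics, Elsevier, 1995,
1819--1872. \smallskip

[BW] A.~Bj\"orner, V.~Welker, {\it The homology of ``$k$-equal'' manifolds and related partition
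lattices}, Adv. Math., {\bf 110}(1995), 277--313. \smallskip

[Bo] S.~Bouc, {\it Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques},
J. Algebra, {\bf 150}(1992), 158--186. \smallskip

[CDHS] J.~Carmesin, R.~Diestel, F.~Hundertmark, M.~Stein, {\it Connectivity and tree structure in
finite graphs}, Combinatorica, {\bf 34}(2014), 11--46. \smallskip

[CDNR] J.~Castellv\'\i, M.~Drmota, M.~Noy, C.~Requil\'e, {\it Chordal graphs with bounded
tree-width}, Adv. in Appl. Math., {\bf 157}(2024). \smallskip

[F] J.~Folkman, {\it The homology groups of a lattice}, J. Math. Mech., {\bf 15}(1966), 631--636.
\smallskip

[H] A.~Hatcher, {\it On triangulations of surfaces}, Topology Appl., {\bf 40}(1991), 189--194.
\smallskip

[J] J.~Jonsson, {\it On the topology of simplicial complexes related to $3$-connected and
Hamiltonian graphs}, J. Combin. Theory Ser. A, {\bf 104}(2003), 169--199. \smallskip

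[RS] N.~Robertson, P.D.~Seymour, {\it Graph minors. X. Obstructions to tree-decomposition},
J. Combin. Theory Ser. B, {\bf 52}(1991), 153--190. \smallskip

[RW] A.~Robinson, S.~Whitehouse, {\it The tree representation of $\Sigma_{n+1}$}, J. Pure Appl.
Algebra, {\bf 111}(1996), 245--253. \smallskip

[T] V.~Turchin, {\it Homologies of complexes of doubly connected graphs}, Russian Math. Surveys,
{\bf 52}(1997), 426--427. \smallskip

[V1] V.A.~Vassiliev, {\it Complexes of connected graphs}. In: The Gelfand Mathematical Seminars
1990--1992, Birkh\"auser, 1993, 223--235; arXiv:1409.5999. \smallskip

[V2] V.A.~Vassiliev, {\it Topology of two-connected graphs and homology of spaces of knots},
arXiv:math/9707212.

\end{document}
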